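\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\def\bR{\mathbb R}
\def\bE{\mathbb E}
\def\bP{\mathbb P}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\tr{{\rm tr}}
\def\eps{\varepsilon}
\def\argmin{\mathop{\rm arg\,min}}
\def\argmax{\mathop{\rm arg\,max}}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Basis expansion approach to bilinear bandits of any fixed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the bilinear bandit model with a $d\times d$ matrix of low rank. For general sets of arms, the known guarantees are $d^{3}/\eps^{2}$ observations for finding an $\eps$-optimal pair and regret $d^{3/2}\sqrt T$, even when the rank is bounded. Whether these rates are optimal has been an open question. We show that they are not optimal for any fixed rank. Our procedure expands the unknown matrix over a basis learned from the data and estimates the coordinate matrix by nuclear-norm penalization. Up to logarithmic factors, it finds an $\eps$-optimal pair from $d^{5/2}/\eps^{2}$ observations, and this number cannot be improved. A second procedure has regret $d^{34/23}\sqrt T$. The bounds are non-asymptotic and require no condition on the singular values of the matrix or on the geometry of the arms.
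\end{abstract}

\section{Introduction}

This paper is concerned with the bilinear bandit model. An experimenter repeatedly selects a pair of items, for instance a drug and a protein, and observes a noisy response which is a bilinear function of their $d$-dimensional features. The matrix of this function is unknown and has small rank $r$.

The model was introduced by Jun, Willett, Wright and Nowak \cite{jun}. They obtained regret of order $d^{3/2}\sqrt{rT}$ after $T$ steps and asked whether this is tight (we omit logarithmic factors in this discussion). Lu et al \cite{lu} extended the bound to general matrix arms, and Jang et al \cite{jang21} removed the factor $\sqrt r$ in the bilinear case. Bounds which depend on the smallest non-zero singular value and on the arms are given in \cite{kang,jang24} and, for the identification of the best pair, in \cite{mukherjee}. For arms in the Euclidean ball, Lattimore and Hao \cite{lh} and Huang et al \cite{huang} showed that adaptive sampling attains $d\sqrt T$, in rank one or under a spectral condition. Their methods rely on the freedom to play any direction, and the extension to general ranks and arms is posed as an open question in \cite{lh}. For arbitrary arms and bounded rank, the best published exponents of $d$ that we know of are $3/2$ from above and $1$ from below.

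Our approach resembles the work of Klopp and Pensky \cite{kp} on the varying coefficient model $Y=W^{\top}f(t)+\sigma\xi$. They expand $f$ over a basis, which gives a low-rank coordinate matrix and a remainder. They estimate this matrix by nuclear-norm penalization and plug it into the expansion. If $f(t)=\Theta\phi(t)$ and the experimenter chooses $W$ and $t$, their model is a bilinear bandit. Our procedure has similar steps, but builds the basis from the observations. For this we use the maximal volume principle of cross approximation \cite{gt} and the $\ell$-position of convex bodies \cite{ftj,pisier}. The regret bound also uses a variant of the noisy power method \cite{hp,huang}.

\subsection{Formulation of the problem}

Let $\cX,\cZ\subset\bR^{d}$, $d\geq2$, be known finite sets of arms. No bound below depends on their cardinalities, so compact sets can be treated by discretization. At step $t$ we choose $(x_t,z_t)\in\cX\times\cZ$, using the past and possibly randomization, and observe
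\begin{equation}\label{model}
Y_t=x_t^{\top}\Theta z_t+\xi_t,
\end{equation}
where the $\xi_t$ are i.i.d. standard Gaussian. For some known $1\leq r\leq d$, the matrix $\Theta$ belongs to
$$\cM_r=\{\Theta:\ {\rm rank}(\Theta)\leq r,\ \|\Theta\|_\infty\leq1\},\qquad \|\Theta\|_\infty=\max_{x\in\cX,\,z\in\cZ}|x^{\top}\Theta z|.$$
The \textit{gap} of a pair $(x,z)$ is $\max_{x',z'}x'^{\top}\Theta z'-x^{\top}\Theta z$. The \textit{simple regret} is the expected gap of a pair recommended after $T$ steps. The \textit{cumulative regret} is the expected sum of the gaps of the $T$ pairs played. We denote by $\mathcal S_T(d,r)$ and $\mathcal R_T(d,r)$ their minimax values over $\cM_r$, for the least favorable $\cX$ and $\cZ$.

For every fixed $r$ we prove that $\mathcal S_T(d,r)$ is of order $d^{5/4}/\sqrt T$, up to logarithmic factors (Corollary \ref{cor1}). We also prove that $\mathcal R_T(d,r)$ is at most of order $d^{3/2-1/46}\sqrt T$ (Corollary \ref{cor2}). Thus the exponent $3/2$ is not tight for either risk. For the cumulative regret we do not determine the exact exponent.

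\subsection{Layout of the paper}

Section \ref{notations} fixes the notation. Section \ref{method} describes the expansion, the estimator of the coordinate matrix and the construction of the basis. Section \ref{main} contains the bound on the estimation error (Theorem \ref{thm1}) and the matching lower bound (Theorem \ref{thm2}). Section \ref{regret} treats the cumulative regret. The theorems and lemmas are proved in the Appendix.

\subsection{Notations}\label{notations}

\begin{itemize}
\item $\|\cdot\|_2$ is the Euclidean or Frobenius norm, $\|\cdot\|$ is the operator norm and $\|\cdot\|_*$ is the nuclear norm. $P_E$ is the orthogonal projector on a subspace $E$.
\item $K$ and $L$ are the convex hulls of $\pm\cX$ and $\pm\cZ$. The norm with unit ball $K$ is $\|\cdot\|_K$, and $\|u\|_{K^\circ}=\max_{x\in K}x^{\top}u$.
\item For a matrix $V\succeq0$ we set $\|a\|_V^2=a^{\top}Va$ and $\cE(V)=\{V^{1/2}a:\|a\|_2\leq1\}$. For a distribution $\nu$ we set $Q(\nu)=\int aa^{\top}d\nu(a)$.
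\item $g$ denotes a standard Gaussian vector. A random vector $\xi$ is \textit{sub-Gaussian} if $\bE\exp(a^{\top}\xi)\leq\exp(\|a\|_2^2/2)$ for all $a$.
\item $C$ and $c$ are positive absolute constants whose values may change from line to line. We assume $T\geq d$ and set $\Lambda=\lceil C_0\log T\rceil$, with $C_0$ large. We write $a\lesssim b$ for $a\leq C(r\Lambda)^{C}b$.
\item An event holds \textit{with high probability} if, given the past, it fails with probability at most $T^{C}e^{-\Lambda/2}$. We only intersect polynomially many such events. Hence, for $C_0$ large, all of them hold with probability at least $1-1/T$.
\end{itemize}

\section{Estimation method}\label{method}

The procedure consists of $4r\Lambda$ rounds. In each round we expand $\Theta$ over a small basis, form a plug-in estimator, and enlarge the basis. It depends on a batch size $n\geq d^2$. We set $\beta=d/\sqrt n$.

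\subsection{Measurements}\label{meas}

We write the arguments for arms which span $\bR^d$. Otherwise one works in the spans, and $d$ serves as an upper bound on their dimensions. By the Kiefer--Wolfowitz theorem \cite{kw}, after a linear change of coordinates there is a distribution $\pi$ on at most $d^2$ points of $\cX$ such that
\begin{equation}\label{john}
Q(\pi)=I/d\qquad\text{and}\qquad\|x\|_2\leq1\ \text{ for all }x\in K.
\end{equation}
We choose coordinates and a distribution $\pi'$ for $\cZ$ in the same way. This affects neither the rank nor the norm $\|\cdot\|_\infty$.

Any pair $(x,z)\in K\times L$ can be measured. We draw two signed arms independently, with means $x$ and $z$, and multiply the response by the two signs. The average of $k$ such measurements is $x^{\top}\Theta z+\sqrt{2/k}\,\xi$ with $\xi$ sub-Gaussian.

Now fix $z\in L$. Measure each $(x,z)$ exactly $\lceil n\pi(x)\rceil$ times and let $\bar Y_x$ be the average. This takes at most $2n$ observations, and by \eqref{john}
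\begin{equation}\label{vec}
d\sum_x\pi(x)\bar Y_x\,x=\Theta z+\sigma\xi,\qquad\sigma=\sqrt{2d/n},
\end{equation}
with $\xi$ sub-Gaussian. The vectors $\Theta^{\top}x$, $x\in K$, are measured likewise.

\subsection{Basis expansion and the coordinate matrix}

At the start of a round we have matrices $X$ and $Z$ with columns in $K$ and $L$, respectively. Initially each has one zero column. Each will always have at most $J=C(r\Lambda)^2$ columns. The \textit{coordinate matrix} is $G=X^{\top}\Theta Z$.

We measure every entry of $G$ $n$ times, collect the averages in $\tilde G$, and set
\begin{equation}\label{est}
\hat G=\argmin_B\Big\{\tfrac12\|\tilde G-B\|_2^2+\lambda\|B\|_*\Big\},\qquad\lambda=CJ\,d^{1/4}\sqrt{\Lambda/n}.
\end{equation}
Let $G_0=\sum_is_ia_ib_i^{\top}$ consist of those of the first $r$ terms of the singular value decomposition of $\hat G$ for which $s_i\geq\lambda$. We define the basis vectors and the remainder $R$ by
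\begin{equation}\label{expansion}
u_i=\Theta Zb_i,\qquad v_i=\Theta^{\top}Xa_i,\qquad\Theta=\sum_i\frac{u_iv_i^{\top}}{s_i}+R.
\end{equation}
The vectors $Zb_i/\sqrt J$ and $Xa_i/\sqrt J$ lie in $L$ and $K$. Therefore \eqref{vec} provides estimators $\hat u_i$ and $\hat v_i$. The estimator of the round is
\begin{equation}\label{plug}
\tilde\Theta=\sum_{i:\,s_i\geq\beta}\frac{\hat u_i\hat v_i^{\top}}{s_i}.
\end{equation}
After the last round we take, for each pair $(x,z)$, the median of $x^{\top}\tilde\Theta z$ over the rounds. The final estimator $\hat\Theta$ is an element of $\cM_r$ closest to this function in the sup-norm on $\cX\times\cZ$.

\subsection{Construction of the basis}

New columns come from two searches. The first one finds a point of $K$ correlated with a basis vector, even when this vector is far too noisy to be estimated. It rests on the following lemma, proved in Appendix \ref{p-improve}.

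\begin{lemma}\label{improve}
Let $z\in L$, $u=\Theta z$ and $0<\rho\leq1$. From $C\Lambda n$ observations one can compute a set $\mathcal P\subset K$ of at most $C\Lambda$ points such that, with high probability,
$$\|u\|_{K^\circ}\leq\frac C\rho\max_{x\in\mathcal P}|x^{\top}u|+C\Lambda\beta\sqrt\rho.$$
\end{lemma}

\textit{First search.} For each $i$, apply Lemma \ref{improve} with $z=Zb_i/\sqrt J$ and $\rho_i=\min\{1,(s_i/\beta)^{2/3}\}$, and append the points of $\mathcal P$ to $X$. Do the same with the two sides exchanged.

\textit{Second search.} This search looks for a pair at which the remainder is large. Draw $\bar x_a\sim\pi$ and $\bar z_b\sim\pi'$ independently, for $1\leq a,b\leq d\Lambda$. Estimate
$$\bar x_a^{\top}\Theta\bar z_b,\qquad\bar x_a^{\top}u_i,\qquad\bar z_b^{\top}v_i$$
from $\lceil n/(ab)\rceil$, $\lceil n/a\rceil$ and $\lceil n/b\rceil$ measurements, respectively. Call the estimates $y_{ab}$, $p_{ai}$ and $q_{bi}$. For each $i$, append the point $\bar x_a$ which maximizes $|p_{ai}|/\sqrt a$ and the point $\bar z_b$ which maximizes $|q_{bi}|/\sqrt b$. Finally, append the pair $(\bar x_a,\bar z_b)$ which maximizes
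\begin{equation}\label{score}
\frac1{\sqrt{ab}}\Big|y_{ab}-\sum_i\frac{p_{ai}q_{bi}}{s_i}\Big|.
\end{equation}

The second search takes at most $Cr\Lambda^2n$ observations, and the whole procedure takes at most $C(r\Lambda)^5n$. We let $n$ be the largest integer for which the latter number does not exceed $T$. If this gives $n<d^2$, we set $\hat\Theta=0$.

\section{Main Results}\label{main}

Our first theorem bounds the error of $\hat\Theta$ at all pairs of arms simultaneously. It is proved in Appendix \ref{p-thm1}.

\begin{Theorem}\label{thm1}
For all $\cX,\cZ$ and all $\Theta\in\cM_r$, the estimator $\hat\Theta$ uses at most $T$ observations and, with probability at least $1-1/T$,
$$\|\hat\Theta-\Theta\|_\infty\leq C(r\log T)^{C}\,\frac{d^{5/4}}{\sqrt T}.$$
\end{Theorem}

Since $\cM_1\subset\cM_r$, matrices of rank one suffice to show that the power of $d$ is sharp. The next theorem is proved in Appendix \ref{p-thm2}.

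\begin{Theorem}\label{thm2}
There is an absolute constant $d_0$ such that, for $d\geq d_0$, there exist finite sets $\cX,\cZ$ of unit vectors with the following property. For every $T\geq d^{5/2}$ and every procedure, there is a matrix $\Theta$ of rank one with $\|\Theta\|_2\leq1$ for which the simple regret is at least $c\,d^{5/4}/(\sqrt T\log T)$. The same holds for the cumulative regret, with the bound multiplied by $T$.
\end{Theorem}

The two theorems determine the minimax simple regret.

\begin{Corollary}\label{cor1}
For $d\geq d_0$, $1\leq r\leq d$ and $T\geq d^{5/2}$,
$$\frac c{\log T}\,\frac{d^{5/4}}{\sqrt T}\leq\mathcal S_T(d,r)\leq C(r\log T)^{C}\,\frac{d^{5/4}}{\sqrt T}.$$
\end{Corollary}

\begin{proof}
A maximizer of $x^{\top}\hat\Theta z$ has gap at most $2\|\hat\Theta-\Theta\|_\infty$. The exceptional event of Theorem \ref{thm1} contributes at most $2/T$. The lower bound is Theorem \ref{thm2}.
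\end{proof}

\section{Cumulative regret}\label{regret}

To keep the cumulative regret small, we must sample among nearly optimal pairs. These do not form a product set, so Theorem \ref{thm1} does not apply to them. They can be covered by \textit{cells}, that is, by sets $\cX_j\times\cZ_j\subset\cX\times\cZ$, but for general $r$ there are too many cells to treat one at a time. The following theorem, proved in Appendix \ref{p-thm3}, treats them together.

\begin{Theorem}\label{thm3}
Let $\Theta\in\cM_r$ and $T^{-1/2}\leq\eps\leq1$. Let $\cA$ be a union of $N$ cells, where $\log N\leq r\Lambda^2$. There is a procedure which plays only pairs of $\cA$, takes at most $H/\eps^2$ observations with
$$H=C(r\log T)^{C}d^{\,3-1/23},$$
and, with high probability, estimates $x^{\top}\Theta z$ within $\eps$ at all pairs of $\cA$.
\end{Theorem}

Combining it with the usual elimination in phases (see e.g. \cite{ls}), we obtain a regret bound.

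\begin{Corollary}\label{cor2}
For all $1\leq r\leq d$ and $T\geq d$,
$$\mathcal R_T(d,r)\leq C(r\log T)^{C}\,d^{34/23}\sqrt T.$$
\end{Corollary}

\begin{proof}
Every $\Theta'\in\cM_r$ can be written as
\begin{equation}\label{auerbach}
\Theta'=\sum_{i=1}^ru_i'v_i'^{\top},\qquad\|u_i'\|_{K^\circ}\leq1,\quad\|v_i'\|_{L^\circ}\leq1.
\end{equation}
Indeed, take for the $v_i'$ a basis of maximal volume among the vectors $\Theta'^{\top}x$, $x\in\cX$. By Cramer's rule, the coefficients of each $\Theta'^{\top}x$ in this basis are bounded by one.

Let $\cA_0=\cX\times\cZ$. In phase $k\geq0$, apply Theorem \ref{thm3} to $\cA_k$ with $\eps_k=2^{-k}$. Choose $\Theta'\in\cM_r$ within $\eps_k$ of the estimate on $\cA_k$, so that it is within $2\eps_k$ of $\Theta$ there. Split each cell into at most $(Cr/\eps_k)^{2r}$ cells on which every $x^{\top}u_i'$ and every $z^{\top}v_i'$ varies by at most $\eps_k/(2r)$. On each of these, $x^{\top}\Theta'z$ varies by at most $\eps_k$.

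Let $\cA_{k+1}$ be the union of the new cells on which $x^{\top}\Theta'z$ comes within $4\eps_k$ of its maximum over $\cA_k$. Then $\cA_{k+1}$ contains the best pair, and its gaps are at most $9\eps_k$. Once $\eps_k<T^{-1/2}$, play any remaining pair. There are at most $C\log T$ phases, so that $\log N\leq r\Lambda^2$ throughout. Up to time $T$, phase $k$ costs at most $18\eps_k\min\{T,H/\eps_k^2\}\leq18\sqrt{HT}$. The last stage costs at most $18\sqrt T$, and the exceptional event costs at most $2$.
\end{proof}

\textbf{Remarks.} \textit{Choice of $\lambda$:} The proof of Theorem \ref{thm1} bounds the remainder in \eqref{expansion} by $d\lambda$, and the terms omitted in \eqref{plug} by $\beta^{4/3}\lambda^{-1/3}$. The value in \eqref{est} balances these two quantities and produces the exponent $5/4$.

\textit{Length of the exploration:} Applying Theorem \ref{thm1} and then playing the recommended pair gives $\mathcal R_T(d,r)\lesssim d^{5/6}T^{2/3}$. Together with Theorem \ref{thm2}, this shows that for fixed $r$ the regret per step becomes small at $T\approx d^{5/2}$, up to logarithmic factors. The bound of \cite{jang21} requires $T\approx d^3$.

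\textit{What remains open:} For fixed $r$, the exponent of $d$ in the cumulative regret lies between $5/4$ and $34/23$. We have optimized neither the latter value nor the power of $r$. Both procedures search over large nets, and we make no claim of computational efficiency.

\appendix
\bigskip
\noindent{\LARGE\bf Appendix}

\section{Proof of Theorem \ref{thm1}}\label{p-thm1}

If $n<d^2$ the bound is trivial, so let $n\geq d^2$. By sub-Gaussian tail bounds and Proposition \ref{talagrand} in Appendix \ref{stoch}, with high probability we have in every round
\begin{gather}
\|\tilde G-G\|\leq\lambda,\qquad\|\hat u_i-u_i\|_2+\|\hat v_i-v_i\|_2\lesssim\beta,\label{ev1}\\
|y_{ab}-\bar x_a^{\top}\Theta\bar z_b|\leq\lambda\sqrt{ab},\quad|p_{ai}-\bar x_a^{\top}u_i|\leq\lambda\sqrt a,\quad|q_{bi}-\bar z_b^{\top}v_i|\leq\lambda\sqrt b.\label{ev2}
\end{gather}
The estimator \eqref{est} soft-thresholds the singular values of $\tilde G$ at level $\lambda$. Hence ${\rm rank}(\hat G)\leq r$ and $\|G_0-G\|\leq3\lambda$.

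Let $\Phi(B)=\log\det(I+\lambda^{-2}B^{\top}B)=\Phi(B^{\top})$. Appending a row $y^{\top}$ to $B$ increases $\Phi$ by
$$\log\big(1+y^{\top}(\lambda^2I+B^{\top}B)^{-1}y\big).$$
If this increase is at most $\log2$, then
\begin{equation}\label{row}
y=B^{\top}w+\lambda e\qquad\text{with}\quad\|w\|_2^2+\|e\|_2^2\leq1.
\end{equation}
Call a round \textit{quiet} if all the points appended in it together increase $\Phi(G)$ by at most $\log2$. We always have $0\leq\Phi(G)\leq r\log(1+J^2/\lambda^2)\leq r\Lambda$. So more than half of the $4r\Lambda$ rounds are quiet, and it is enough to bound the error of $\tilde\Theta$ in a quiet round.

Let $x$ and $z$ be any points appended in such a round. We first show that
\begin{equation}\label{quiet}
|x^{\top}u_i|\leq5s_i,\qquad|z^{\top}v_i|\leq5s_i,\qquad|x^{\top}Rz|\leq29\lambda.
\end{equation}
Put $h=Z^{\top}\Theta^{\top}x$ and $h'=X^{\top}\Theta z$. Append to $G$ the column $h'$ and then the row $(h^{\top},x^{\top}\Theta z)$. Since $\Phi$ is monotone, each step increases it by at most $\log2$. By \eqref{row} and $\|G-G_0\|\leq3\lambda$, there are vectors $w,w'$ of norm at most $1$ and $f,f'$ of norm at most $4\lambda$ such that
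$$h'=G_0w'+f',\qquad h=G_0^{\top}w+f,\qquad|x^{\top}\Theta z-w^{\top}h'|\leq\lambda.$$
As $x^{\top}u_i=h^{\top}b_i$, $z^{\top}v_i=h'^{\top}a_i$ and $s_i\geq\lambda$, the first two bounds follow. Next, $x^{\top}Rz=x^{\top}\Theta z-h^{\top}G_0^{+}h'$, where the pseudo-inverse satisfies $\|G_0^+\|\leq1/\lambda$. The first term is within $5\lambda$ of $w^{\top}G_0w'$, and the second is within $(4+4+16)\lambda$ of the same number. This proves \eqref{quiet}.

We now bound the remainder. Let $\psi\geq0$ be a function with mean $m>0$ under $\pi$ and with $\psi\leq dm$. For $t=m/\Lambda$,
\begin{equation}\label{sample}
\bP\big(\psi(\bar x_a)<at\text{ for all }a\leq d\Lambda\big)\leq\exp\Big(-\sum_{a\leq d\Lambda}\pi(\psi\geq at)\Big)\leq e^{1-\Lambda},
\end{equation}
because the sum is the mean of $\lfloor\psi/t\rfloor$. The matrix $R$ is determined before the second search. By \eqref{john}, we may apply \eqref{sample} to $\psi(x)=\|R^{\top}x\|_2^2$. For the index $a$ so obtained, we apply it again to $\psi(z)=(\bar x_a^{\top}Rz)^2$. Thus, with high probability, there are $a$ and $b$ with
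\begin{equation}\label{large}
|\bar x_a^{\top}R\bar z_b|\geq\sqrt{ab}\,\frac{\|R\|_2}{d\Lambda}.
\end{equation}

The maximizers of $|p_{ai}|/\sqrt a$ and $|q_{bi}|/\sqrt b$ satisfy \eqref{quiet}. Hence \eqref{ev2} gives $|p_{ai}|\leq6s_i\sqrt a$ and $|q_{bi}|\leq6s_i\sqrt b$ for all $a$ and $b$. Using \eqref{ev2} again, we see that the score \eqref{score} is within $Cr\lambda$ of $|\bar x_a^{\top}R\bar z_b|/\sqrt{ab}$. Its maximizer also satisfies \eqref{quiet}, so all scores are at most $Cr\lambda$. With \eqref{large} we obtain
\begin{equation}\label{rem}
\|R\|_\infty\leq\|R\|_2\lesssim d\lambda.
\end{equation}

It remains to treat the terms of the expansion. Lemma \ref{improve} and \eqref{quiet} yield
$$\|u_i\|_{K^\circ}+\|v_i\|_{L^\circ}\lesssim s_i/\rho_i+\beta\sqrt{\rho_i}.$$
If $s_i\geq\beta$, the right-hand side is at most $2s_i$, and \eqref{ev1} gives $\|\hat u_i\hat v_i^{\top}-u_iv_i^{\top}\|_\infty/s_i\lesssim\beta$. If $s_i<\beta$, it equals $2s_i^{1/3}\beta^{2/3}$, so that $\|u_iv_i^{\top}\|_\infty/s_i\lesssim\beta^{4/3}\lambda^{-1/3}$. Adding \eqref{rem}, we conclude that
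$$\|\tilde\Theta-\Theta\|_\infty\lesssim d\lambda+\beta+\beta^{4/3}\lambda^{-1/3}\lesssim d^{5/4}/\sqrt n.$$
Since $T\lesssim n$, the theorem follows.

\section{Proof of Lemma \ref{improve}}\label{p-improve}

Let $M$ and $\cN$ be given by Proposition \ref{position} with $k=\rho d$. Obtain $y=u+\sigma\xi$ from \eqref{vec}, generate an independent $g$, and compute
$$\hat x=\argmax_{x\in\cN}x^{\top}y,\qquad\tilde x=\argmax_{x\in C_1K}\Big\{x^{\top}(y/\sigma+g)-\tfrac12x^{\top}M^{-1}x\Big\}.$$
The set $\mathcal P$ consists of the points $\hat x$ and $\tilde x/C_1$ from $C\Lambda$ independent repetitions. It is enough to show that one repetition succeeds with probability at least $0.01$.

Let $\zeta=\xi+g$. With probability at least $3/4$ we have $u^{\top}M\xi\geq-2\|Mu\|_2$. Independently, with probability at least $0.02$, we have $u^{\top}Mg\geq2\|Mu\|_2$. By Proposition \ref{talagrand}, for $C_1$ large the event
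$$u^{\top}M\zeta\geq0,\qquad\|M\zeta\|_K\leq C_1-2,\qquad\max_{x\in\cN}|x^{\top}\xi|\leq C_1\sqrt k$$
therefore has probability at least $0.01$. Suppose that it occurs.

Write a maximizer of $x^{\top}u$ over $K$ as $x_0+x'$, where $x_0\in\cN$, $x'\in2K$ and $\|M^{-1}x'\|_2\leq C\Lambda d/\sqrt k$. By the definition of $\hat x$,
$$x_0^{\top}u\leq\hat x^{\top}u+2C_1\sigma\sqrt k.$$
Up to an additive constant, the criterion which defines $\tilde x$ is
$$x^{\top}u/\sigma-\tfrac12\|x-M\zeta\|_{M^{-1}}^2.$$
Comparing $\tilde x$ with the admissible point $M\zeta+\rho x'$, we get
$$\tilde x^{\top}u\geq\rho\,x'^{\top}u-\tfrac12\sigma\rho^2x'^{\top}M^{-1}x'\geq\rho\,x'^{\top}u-C\Lambda\sigma\rho\sqrt k,$$
where we used $\|x'\|_2\leq2$ and $\rho d=k$. Since $\sigma\sqrt k=\beta\sqrt{2\rho}$, the bounds on $x_0^{\top}u$ and $x'^{\top}u$ add up to the claim.

\section{Proof of Theorem \ref{thm2}}\label{p-thm2}

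We take random arms and show that little is learned under a Gaussian prior. We then transfer this fact to a prior carried by the arms.

Let $N=\lceil e^{4\sqrt d}\rceil$ and $k=\lceil\sqrt d\rceil$. Draw $u_i,v_i$, $i\leq N$, independently from $N(0,I/d)$, and let $\cX=\{u_i/\|u_i\|_2\}$ and $\cZ=\{v_i/\|v_i\|_2\}$. For large $d$ we can fix a realization with the following properties.
\begin{itemize}
\item[(a)] All $u_i$ and $v_i$ have norms in $[1/2,2]$, and the arms of $\cX$ have pairwise scalar products in $[-1/2,1/2]$.
\item[(b)] Any $k$ distinct arms of $\cX$, or of $\cZ$, form a matrix of operator norm at most $C$.
\item[(c)] For every polynomial $p$ of degree at most four, the empirical law of the $(u_i,v_i)$ and the Gaussian law differ by at most $e^{-3\sqrt d/2}$ on the set $\{p\leq0\}$.
\end{itemize}
Properties (a) and (b) follow from Gaussian concentration and union bounds, since $N^k\leq e^{Cd}$. The sets in (c) have VC dimension at most $Cd^4$, so the expected uniform deviation is at most $Cd^2/\sqrt N$ (see \cite[Section 8.3]{vershynin}).

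Set $\tau^2=C_1\log T/d$ and $\Delta=c_1d^{5/4}/(\sqrt T\log T)$, with $C_1$ large and then $c_1$ small. Suppose first that $\Theta=\Delta uv^{\top}$, where $u,v$ are independent $N(0,I/d)$. We claim that, for any procedure,
\begin{equation}\label{small}
\bP\big(|x_t^{\top}u|\leq\tau\text{ and }|z_t^{\top}v|\leq\tau\text{ for all }t\leq T\big)\geq4/5.
\end{equation}

Let $\mathcal F_t$ be generated by $v$, the randomization and the first $t$ observations. Given $\mathcal F_t$, the vector $u$ is Gaussian with some mean $\mu_t$ and covariance $\Sigma_t\preceq I/d$. The Gaussian updating formulas give
$$\mu_t=\mu_{t-1}+g_tw_t,\qquad\Sigma_t=\Sigma_{t-1}-w_tw_t^{\top},\qquad\|w_t\|_2\leq\Delta|z_t^{\top}v|/d.$$
Here $w_t$ is $\mathcal F_{t-1}$-measurable and $g_t$ is conditionally $N(0,1)$. In particular, $\sum_tw_tw_t^{\top}\preceq I/d$.

Let $S\leq T$ be the largest integer such that $|z_t^{\top}v|\leq\tau$ for all $t\leq S$. It is a stopping time, because $z_{t+1}$ is $\mathcal F_t$-measurable. By Doob's inequality, with probability at least $0.95$,
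$$\max_{t\leq S}\|\mu_t\|_2^2\leq20\,T\Delta^2\tau^2/d^2\leq20\,c_1^2\tau^2\sqrt d.$$
On this event, (b) implies that $B_t=\{x\in\cX:|x^{\top}\mu_t|>\tau/4\}$ has fewer than $k$ elements for every $t\leq S$. Moreover, outside an event of probability $CTk\,e^{-d\tau^2/32}\leq0.05$, the following hold for all $t\leq T$:
\begin{itemize}
\item $\|\mu_t-\mu_{t-1}\|_2\leq\tau/4$ and $|x_t^{\top}(u-\mu_{t-1})|\leq\tau/4$;
\item if $|B_t|<k$, then $\max_{s\geq t}|x^{\top}(\mu_s-\mu_t)|\leq\tau/4$ for all $x\in B_t$.
\end{itemize}
For the second item we condition on $\mathcal F_t$. We then use the exponential maximal inequality for a martingale with conditionally Gaussian increments of total variance at most $1/d$.

When an arm first enters some $B_t$, it satisfies $|x^{\top}\mu_t|\leq\tau/2$. Hence $|x^{\top}\mu_s|\leq3\tau/4$ for all arms and all $s\leq S$. So, with probability at least $0.9$, we have $|x_t^{\top}u|\leq\tau$ for all $t\leq\min\{S+1,T\}$. The same holds with the sides exchanged. On both events there is no first time at which one of the inequalities in \eqref{small} fails. This proves \eqref{small}.

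Let $\mathcal L_{u,v}$ be the likelihood ratio of the data with respect to $\Theta=0$, and let $f_t=x_t^{\top}\Theta z_t$. Then $\log\mathcal L_{u,v}=\sum_t(f_t^2/2+f_t\xi_t)$. Note that $T\Delta^2\tau^4\leq\sqrt d/2$. Using \eqref{small} and Chebyshev's inequality for $\sum_tf_t\xi_t\mathbf 1\{|f_t|\leq\Delta\tau^2\}$, we get, for large $d$,
$$\bE_{u,v}\,\bE_0\big[\mathcal L_{u,v}\mathbf 1\{\mathcal L_{u,v}\leq e^{\sqrt d}\}\big]=\bP\big(\mathcal L_{u,v}\leq e^{\sqrt d}\big)\geq3/4.$$
For fixed data, $\log\mathcal L_{u,v}$ is a polynomial of degree at most four in $(u,v)$. The expression in brackets equals $\int_0^{e^{\sqrt d}}\mathbf 1\{s<\mathcal L_{u,v}\leq e^{\sqrt d}\}\,ds$. By (c), the left-hand side changes by at most $2e^{-\sqrt d/2}$ if we replace the Gaussian prior by $(u,v)=(u_I,v_I)$ with $I$ uniform.

Under this prior, any guess $\hat I$ satisfies $\bP(\hat I=I,\ \mathcal L_{u,v}\leq e^{\sqrt d})\leq e^{\sqrt d}/N$. Therefore $\bP(\hat I\neq I)\geq1/2$. By (a), a pair whose first arm has an index other than $I$ has gap at least $\Delta/8$, and $\|\Theta\|_2\leq4\Delta\leq1$. So the recommended pair, and each pair played, has expected gap at least $\Delta/16$. Both claims follow.

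\section{Proof of Theorem \ref{thm3}}\label{p-thm3}

Let $\cK$ be the convex hull of the matrices $\pm xz^{\top}$, $(x,z)\in\cA$. Its span has dimension at most $d^2$. We regard its elements as vectors, in \textit{global coordinates} chosen as in \eqref{john}. Then $\cK$ lies in the unit ball, and $\Theta$ acts on it as a vector $\theta$ with $\|\theta\|_2\leq d$. With $\varphi(t)=t/(1+t)$, we shall use the elementary inclusions
\begin{gather}
\cE(V+V')\subset\cE(V)+\cE(V')\subset\sqrt2\,\cE(V+V'),\label{ell1}\\
\cE(I)\cap\cE(V)\subset\sqrt2\,\cE(\varphi(V)).\label{ell2}
\end{gather}
The next lemma, proved in Appendix \ref{p-halving}, handles many sets of small effective dimension $m$ at once.

\begin{lemma}\label{halving}
Let $S\succeq0$ be a known matrix with $\|\theta\|_S\leq\eps$, and let $\ell\geq\Lambda$ and $m\geq1$ be at most polynomial in $T$. Consider at most $e^{\ell}$ sets $\cB_f\subset4\cK$ and distributions $\nu_f$ on $4\cK$ such that $\cB_f\subset7\,\cE(S+mQ(\nu_f))$. Then, from
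$$\lesssim\ell\,\big(md+d^2\sqrt{m\ell}+d^2\ell\big)/\eps^2$$
observations, one can estimate $A^{\top}\theta$ within $50\eps$ for all $A\in\bigcup_f\cB_f$, with high probability.
\end{lemma}

Set $\alpha=d^{-1/23}$ and $k=d^{7/23}$. Cell $j$ has its own bodies $K_j,L_j$, and its own \textit{local coordinates} and distributions $\pi_j,\pi_j'$ as in \eqref{john}. Apply Proposition \ref{position} to $K_j$ and $L_j$, obtaining matrices $M_j,M_j'$ and two nets. For a pair in the cell, write $x=x_0+x'$ and $z=z_0+z'$ accordingly, so that
\begin{equation}\label{three}
xz^{\top}=x_0z^{\top}+x'z_0^{\top}+x'z'^{\top}.
\end{equation}

The first two terms lie in one of the at most $2Ne^k$ sets $\{x_0z^{\top}:z\in L_j\}$ and $\{x'z_0^{\top}:x'\in2K_j\}$. By \eqref{john}, Lemma \ref{halving} applies to these sets with $S=0$, $m=d$ and the images of $\pi_j'$ and $\pi_j$. The cost is $\lesssim d^{5/2}k^{3/2}/\eps^2$.

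Let $\cB_j\subset4\cK$ be the set of the third terms in \eqref{three}. Put $\mu=\alpha\sqrt k/(C\Lambda d)$. Let $F_j$ and $F_j'$ be spanned by the eigenvectors of $M_j$ and $M_j'$ with eigenvalues at least $\mu$. By Proposition \ref{position}, the vectors $x'$ and $z'$ are within distance $\alpha$ of these subspaces. On the subspaces a power method is available, as the following lemma shows. It is proved in Appendix \ref{p-power}.

\begin{lemma}\label{power}
Let $T^{-C}\leq\eta\leq1$. From $\lesssim d/(\mu\eta)^2$ observations in cell $j$ one can find subspaces $E\subset F_j$ and $E'\subset F_j'$, of codimensions $\lesssim1$ in these spaces, such that in local coordinates $\|P_E\Theta P_{E'}\|_2\leq\eta$ with high probability.
\end{lemma}

We apply Lemma \ref{power} to a few cells which nearly cover the others. Let $Q_j$ be the second moment matrix, in global coordinates, of $xz^{\top}$ under $\pi_j\otimes\pi_j'$. By \eqref{john}, the local Frobenius unit ball is mapped into $\cE(d^2Q_j)$. Let $\cE(V_j)$ be the image of its intersection with $F_j\otimes F_j'$, so that $V_j\preceq d^2I$. With $m=\alpha^2d^2$, and since $\|x'\|_2,\|z'\|_2\leq2$, we have
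\begin{equation}\label{inc}
\cB_j\subset4\,\cE(V_j)+4\,\cE(mQ_j).
\end{equation}

Start from $V=\eps^2I/(2d^2)$. As long as some $j$ satisfies $\log\det(V+V_j)>\log\det V+m$, add $V_j$ to $V$. The number $p$ of steps satisfies $pm\leq d^2\log(1+2pd^4/\eps^2)$, whence $p\lesssim\alpha^{-2}$. At the end, each $V^{-1/2}V_jV^{-1/2}$ has at most $2m$ eigenvalues larger than one. So $\cE(V_j)$ is contained in the sum of $\cE(V)$ and a subspace of dimension at most $2m$.

Apply Lemma \ref{power} with $\eta^2=\eps^2/(2p)$ to the selected cells, if there are any. The cost is
$$\lesssim p^2d/(\mu\eps)^2\lesssim d^3/(\alpha^6k\,\eps^2).$$
Define $S$ like $V$, with $E\otimes E'$ in place of $F_j\otimes F_j'$ for each selected cell. Then $\|\theta\|_S^2\leq\eps^2/2+p\eta^2\leq\eps^2$. Moreover, $V-S\succeq0$ has rank $\lesssim pd\lesssim m$. By \eqref{ell1} and \eqref{inc}, for every $j$ there is a subspace $W_j$ such that
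\begin{equation}\label{inc2}
\cB_j\subset6\,\cE(S_j)+W_j,\qquad S_j=S+mQ_j,\qquad\dim W_j\leq m',
\end{equation}
where $m\leq m'\lesssim m$.

Let $\nu$ maximize $\log\det(S_j+m'Q(\nu))$ among the distributions on $\cB_j$, and put $\tilde Q=S_j^{-1/2}Q(\nu)S_j^{-1/2}$. The first order condition gives, for all $A\in\cB_j$,
$$A^{\top}(S_j+m'Q(\nu))^{-1}A\leq\tr\,\varphi(m'\tilde Q)/m'\leq1+36.$$
For the last step we used $\varphi\leq1$ on $S_j^{-1/2}W_j$, and we used $\varphi(t)\leq t$ and \eqref{inc2} on its orthogonal complement. Hence $\cB_j\subset7\,\cE(S+(m+m')Q(\nu_j))$, where $\nu_j$ is a mixture of $\nu$ and the image of $\pi_j\otimes\pi_j'$. Lemma \ref{halving} now applies to the $N$ sets $\cB_j$ with $\ell\lesssim1$, at the cost $\lesssim\alpha d^3/\eps^2$.

We have estimated the three terms of \eqref{three} with total error at most $150\eps$. The number of observations is
$$\lesssim\Big(d^{5/2}k^{3/2}+\frac{d^3}{\alpha^6k}+\alpha d^3\Big)\frac1{\eps^2}=\frac{3\,d^{\,3-1/23}}{\eps^2}.$$
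Running the procedure with $\eps/150$ in place of $\eps$ proves the theorem.

\section{Proof of Lemma \ref{halving}}\label{p-halving}

Put $V_f=mQ(\nu_f)$ and $\Gamma_f=\varphi(S+V_f)-\varphi(S)$. The function $\varphi$ is operator monotone and $1$-Lipschitz, and $\varphi(t)\leq\min\{1,t\}$. Together with \eqref{ell2}, this gives
$$0\preceq\Gamma_f\preceq I,\qquad\Gamma_f\preceq S+V_f,\qquad\tr\,\Gamma_f\leq16m,\qquad\cB_f\subset10\,\cE(\Gamma_f+S).$$
At first all indices $f$ are active. We repeat a fit and a test, each on fresh data.

For the fit, draw an active $f$ uniformly, draw $A\sim\nu_f$, and measure $A^{\top}\theta$ by randomization as in Section \ref{meas}. Repeat this $n$ times. By \eqref{auerbach}, the class $\{\theta'\in\cM_r:\|\theta'\|_S\leq\eps\}$ contains a $1/n$-net, for the sup-norm on $4\cK$, with at most $\exp(Crd\log(2rn))$ elements. Proposition \ref{lsq}, with $n\lesssim md/\eps^2$, yields $\theta'$ in this class such that the average of $\|\theta'-\theta\|_{V_f}^2$ over the active $f$ is at most $\eps^2/2$. Since $\|\theta'-\theta\|_S\leq2\eps$, at least half of the active indices satisfy
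$$D_f:=\|\theta'-\theta\|_{\Gamma_f}^2\leq5\eps^2.$$

The test finds these indices. By the matrix Chernoff bound \cite{tropp}, some sample of $Cd^2\Lambda$ arms from the global Kiefer--Wolfowitz design has second moment matrix at least $I/(2d^2)$. Play these arms equally often, compute the least squares estimator, and add independent Gaussian noise to make its covariance scalar. For $\sigma\leq1$ this gives $y=\theta+\sigma g$ from $\lesssim d^2/\sigma^2$ observations. Let
$$\hat D_f=\|y-\theta'\|_{\Gamma_f}^2-\sigma^2\tr\,\Gamma_f.$$
For $\Gamma\succeq0$, the inequality $|g^{\top}\Gamma g-\tr\,\Gamma|\leq2\|\Gamma\|_2\sqrt s+2\|\Gamma\|s$ holds with probability at least $1-2e^{-s}$, see \cite{lm}. We take $s=2\ell$ and bound the cross term by the Gaussian tail. With high probability, for all $f$,
$$|\hat D_f-D_f|\leq D_f/2+C\sigma^2(\sqrt{m\ell}+\ell).$$
Choose $\sigma$ so that the last term equals $\eps^2$.

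For each active $f$ with $\hat D_f\leq9\eps^2$, use $\theta'$ as the estimate on $\cB_f$ and deactivate $f$. For such $f$ we have $D_f\leq20\eps^2$, so the error on $\cB_f$ is at most $10\sqrt{24}\,\eps\leq50\eps$. Every active $f$ with $D_f\leq5\eps^2$ is deactivated. Hence $3\ell$ repetitions suffice, which gives the stated number of observations.

\section{Proof of Lemma \ref{power}}\label{p-power}

We work in local coordinates and drop the index $j$. Let $B$ be the symmetric operator $B(x,z)=(\Theta z,\Theta^{\top}x)$. It has rank at most $2r$ and norm at most $d$. We maintain a subspace $U$, initially $F\times F'$, and set
$$B_U=P_UBP_U,\qquad\mathcal C=U\cap\frac\kappa\mu(K\times L),\qquad\kappa=C\sqrt\Lambda.$$
For $b\in\mathcal C$, measure $\mu b/\kappa$ on both sides as in \eqref{vec}, divide by $\sigma$ and project on $U$. This takes at most $4n$ observations and gives $\gamma B_Ub+P_U\xi$, where $\gamma=\mu/(\kappa\sigma)$ and $\xi$ is sub-Gaussian.

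Since $\mu^2P_U\preceq{\rm diag}(M^2,M'^2)$, Jensen's inequality gives $\bE\|\mu P_Ug\|_{K\times L}\leq2$. Let $P$ be the projector on the range of $B_U$. By Proposition \ref{talagrand}, with high probability
\begin{equation}\label{noise}
P_U\xi\in\mathcal C\qquad\text{and}\qquad\|P\xi\|_2\leq\omega:=C\sqrt{r\Lambda}.
\end{equation}
The same holds for $g$. We assume \eqref{noise} for all the noise vectors below.

A \textit{run} starts from $b_0=P_Ug$. For $t=1,\dots,\Lambda$ we observe $y_t=h_t+P_U\xi_t$, where $h_t=\gamma B_Ub_{t-1}$. We let $b_t$ be the Euclidean projection of $y_t$ on $\mathcal C$, and put $e_t=y_t-b_t$. After the run we replace $U$ by its subspace orthogonal to $e_1,\dots,e_\Lambda$. As $P_U\xi_t\in\mathcal C$, we have $e_t^{\top}(P_U\xi_t-b_t)\leq0$, that is,
\begin{equation}\label{angle}
e_t^{\top}h_t\geq\|e_t\|_2^2.
\end{equation}

Suppose that $w:=\gamma\|B_U\|\geq8\omega$. Let $v$ be a unit eigenvector of $\gamma B_U$ with eigenvalue $\pm w$. With probability at least $0.3$ we have $|v^{\top}b_0|\geq1$; suppose that this is so. Let $\delta=1/(16\omega\Lambda)$. As long as $\|e_s\|_2\leq\delta\|h_s\|_2$ for all $s\leq t$, we have $\|Pb_t\|_2\leq(1+\delta)w\|Pb_{t-1}\|_2+\omega$. It follows that $\|Pb_t\|_2$ and $\|h_t\|_2$ are at most $4\omega w^t$, and that
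$$w^{-t}|v^{\top}b_t|\geq1-\sum_{s=1}^t\big(\omega w^{-s}+4\delta\omega\big)\geq\frac12.$$
The set $\mathcal C$ has radius at most $2\kappa/\mu<w^{\Lambda}/2$. So there is a first $t\leq\Lambda$ with $\|e_t\|_2>\delta\|h_t\|_2$, and at this time $\|h_t\|_2\geq w/2\geq1$.

Put $V=4B_U^2/\sigma^2$ and $e=e_t/\|e_t\|_2$. Since $\|\gamma b_{t-1}\|_2\leq2/\sigma$, the unit vector $h_t/\|h_t\|_2$ lies in $\cE(V)$. By \eqref{angle}, its scalar product with $e$ is at least $\delta$. Then \eqref{ell2} gives $e^{\top}\varphi(V)e\geq\delta^2/2$.

Replacing $B_U^2$ by $B_U(I-ee^{\top})B_U$ multiplies $\det(I+V)$ by $1-e^{\top}\varphi(V)e$, and further compressions do not increase singular values. Hence no run increases $\log\det(I+V)$. A run with $w\geq8\omega$ decreases it by at least $\delta^2/2$, with conditional probability at least $1/4$. This quantity is non-negative and initially at most $Cr\Lambda$. After $Cr\Lambda/\delta^2$ runs we therefore have, with high probability,
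$$\|B_U\|\leq8\omega\kappa\sigma/\mu.$$
The right-hand side is at most $\eta/\sqrt r$ for some $n$ with $d^2\leq n\lesssim d/(\mu\eta)^2$. The subspaces $E=\{x:(x,0)\in U\}$ and $E'=\{z:(0,z)\in U\}$ have the required properties.

\section{Bounds on the stochastic errors}\label{stoch}

We collect the known results used above. The first one is Talagrand's comparison inequality, see \cite[Section 8.6]{vershynin}.

\begin{proposition}\label{talagrand}
For a sub-Gaussian vector $\xi$, a seminorm $q$ and $s\geq1$,
$$\bP\big(q(\xi)>Cs\,\bE q(g)\big)\leq2e^{-s^2}.$$
\end{proposition}

The second one combines the $\ell$-position with Sudakov's inequality.

\begin{proposition}\label{position}
Let $K\subset\bR^d$ be a symmetric convex body. There is a positive definite matrix $M$ with $\bE\|Mg\|_K\leq1$ and the following property. For every $k>0$ there is a set $\cN\subset K$ of at most $e^k$ points, equal to $\{0\}$ if $k<1$, such that
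$$\max_{x\in K}\min_{x_0\in\cN}\|M^{-1}(x-x_0)\|_2\leq Cd\log(2d)/\sqrt k.$$
\end{proposition}

Indeed, the theorem of Figiel and Tomczak-Jaegermann \cite{ftj} and Pisier's bound on the $K$-convexity constant (see \cite[Chapters 2--3]{pisier}) give an invertible $M$ with
$$\bE\|Mg\|_K\leq1\qquad\text{and}\qquad\bE\|(M^{-1})^{\top}g\|_{K^\circ}\leq Cd\log(2d).$$
By polar decomposition, $M$ may be taken positive definite. The second quantity is then the Gaussian width $w$ of $M^{-1}K$. This set has radius at most $Cw$. By Sudakov's inequality \cite[Section 7.4]{vershynin}, its $t$-separated subsets have at most $\exp(Cw^2/t^2)$ points.

The last result is the standard bound for least squares. It follows from Bernstein's inequality for the excess loss and a union bound.

\begin{proposition}\label{lsq}
Consider $n$ i.i.d. observations from a regression model whose noise, given the design, is $C$ times a sub-Gaussian variable. Let $\mathcal G$ be a finite class of functions bounded by $C$, one of which is within $1/n$ of the regression function in the sup-norm. For $s\geq1$, with probability at least $1-e^{-s}$, the least squares estimator over $\mathcal G$ has squared $L_2$ error at most $C(\log|\mathcal G|+s)/n$.
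\end{proposition}

\end{document}
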